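\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pt}{\partial_t}
\newcommand{\n}{\nabla}
\newcommand{\ee}{\varepsilon}
\newcommand{\D}{\dot\Delta}
\newcommand{\bU}{\overline U}
\newcommand{\tV}{\widetilde V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
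\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\begin{document}
\title[Partially diffusive systems beyond the $L^2$ framework]
{Global existence for partially diffusive systems beyond the $L^2$ low-frequency framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider symmetric hyperbolic-parabolic systems in $\R^d$, $d\ge2$, under the
Shizuta--Kawashima condition. The global existence theorems of Adogbo and Danchin, and of
Adogbo, require the low frequencies of the data to be small in $\dot B^{d/2-1}_{2,1}$.
We remove this $L^2$ restriction for the whole class.

Each dyadic block is measured in $L^2$ only on cubes whose side is the distance that it
travels before being damped, and the cubes are summed in $\ell^q$. We obtain a unique global
solution for $q=8d/(d+2)$, and we show that the corresponding bound fails for every larger $q$.

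In particular, the low frequencies may be taken in Besov spaces built on $L^r$ for any
$2\le r\le 8d/(d+2)$. If the hyperbolic block is of transport type, the high frequencies may
be taken in critical spaces built on $L^p$ in the same range ($p<4$ if $d=2$), instead of
$p\le\min(4,2d/(d-2))$. The results apply to compressible magnetohydrodynamics.
\end{abstract}
\maketitle

\section*{Introduction}

We study the Cauchy problem in $\R^d$, $d\ge2$, for systems of the form
\begin{equation}\label{sys}
S^0(U)\pt U+\sum_{\alpha=1}^dS^\alpha(U)\partial_\alpha U
-\sum_{\alpha,\beta=1}^d\partial_\alpha\bigl(Y^{\alpha\beta}(U)\partial_\beta U\bigr)=f(U,\n U).
\end{equation}
The coefficients are smooth on an open set $\mathcal U\subset\R^n$, and $U$ is close to a
constant state $\bU\in\mathcal U$. The unknown splits as $U=(U^1,U^2)$, and only $U^2$ is
diffused. The standard examples are the Navier--Stokes--Fourier system and the equations of
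magnetohydrodynamics (MHD), where $U^1$ is the density.

The theory of small global solutions began with Matsumura and Nishida \cite{MN} for gases and
with Kawashima \cite{Ka} for general systems. The key hypothesis is Condition (SK) of Shizuta
and Kawashima \cite{SK}, which forces the diffusion of $U^2$ to damp $U^1$ as well. In the line
of Danchin's work \cite{Da} on the barotropic Navier--Stokes equations, Adogbo and Danchin
\cite[Theorem 2.1]{AD} proved that \eqref{sys} has a unique global solution if $V_0=U_0-\bU$
satisfies
\begin{equation}\label{old}
\|V_0\|^l_{\dot B^{d/2-1}_{2,1}}+\|V_0^1\|^h_{\dot B^{d/p+1}_{p,1}}
+\|V_0^2\|^h_{\dot B^{d/p}_{p,1}}\ll1
\end{equation}
with $p=2$. Here $l$ and $h$ refer to low and high frequencies. Recently, Adogbo
\cite[Theorem 2.1]{Ad} reached
\begin{equation}\label{oldp}
2\le p\le\min\Bigl(4,\frac{2d}{d-2}\Bigr),\qquad p<2d,
\end{equation}
provided the hyperbolic block is diagonal and its damping is a constant diagonal matrix. This
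is the range that was known for barotropic flows \cite{CD,CMZ,Ha}. To our knowledge, these are
the best results for general systems of the form \eqref{sys}.

In these theorems the low frequencies belong to a space built on $L^2$. The reason, stressed in
\cite{Ad}, is that the first order terms dominate at low frequencies. By Brenner's theorem
\cite{Br}, they generate a bounded group on $L^r$, $r\ne2$, only if their matrices commute, and
this already fails for sound waves. For the three-dimensional barotropic equations, Guo, Song
and Yang \cite{GSY} did allow low frequencies in $\dot B^{7/r-3}_{r,1}$. They accept a loss in
the $L^r$ bound for the explicit acoustic semigroup, and compensate for it with the conservation
of momentum. Neither tool is available for \eqref{sys}, which need not be conservative and whose
characteristics may have variable multiplicity.

Our aim is to go beyond $L^2$ at low frequencies for every system considered in \cite{AD}.
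The starting point is that a wave of frequency $2^j\le1$ moves at bounded speed and is damped
after a time $4^{-j}$. It therefore stays in a region of size $4^{-j}$, and square integrability
is needed only at that scale. We take the $L^2$ norm of the $j$-th dyadic block on each cube of
side $4^{-j}$, and sum over the cubes in $\ell^q$. For the high frequencies we use unit cubes.
The linear flow is bounded in these norms \emph{without loss}, for every $q$. The nonlinear terms
then select the exponent
\begin{equation}\label{qd}
q_d=\frac{8d}{d+2}.
\end{equation}
We prove global existence, uniqueness and decay for $q=q_d$, and norm inflation for $q>q_d$.
As by-products, \eqref{oldp} becomes $2\le p\le q_d$, $p<2d$, and the damping no longer has to
be constant.

Several ingredients come from earlier work. Uniformly local spaces for hyperbolic systems are
due to Kato \cite{Kato}. Spaces of type $\ell^q(L^2)$ at a fixed scale were used for
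incompressible flows by Bradshaw and Tsai \cite{BT}. Cubes whose size depends on the frequency
were used for Schr\"odinger equations by Marzuola, Metcalfe and Tataru \cite{MMT}. Low
frequencies in $\dot B^{1/2}_{2,\infty}$ appear in Deguchi's work \cite{De} on barotropic flows
in $\R^3$. At high frequencies we rely on the parabolic mode of \cite{AD}, which descends from
the effective velocity of \cite{Ha}.

Section \ref{s1} describes the class of systems and the function spaces. The results are stated
in Section \ref{s2} and proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} deals with
the MHD system. Two appendices contain the linear algebra and the nonlinear estimates.

\medbreak\noindent{\bf Notation.}
We write $A\lesssim B$ for $A\le CB$ with $C$ independent of time, of the dyadic indices and of
the functions involved. As in \cite{BCD}, $\chi$ is a smooth radial function equal to $1$ for
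$|\xi|\le3/4$ and to $0$ for $|\xi|\ge4/3$, and $\varphi=\chi(\cdot/2)-\chi$. We set
$\dot S_j=\chi(2^{-j}D)$, $\D_j=\varphi(2^{-j}D)$, $u_j=\D_ju$ and
\[
\mu_j=\min(1,2^j).
\]
The superscripts $l$ and $h$ restrict a Besov norm to $j\le0$ and to $j>0$. We fix a radial
$\widetilde\varphi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ for $1/2\le|\xi|\le3$.
The spectrum of a function is the support of its Fourier transform.

\section{Assumptions and approaches}\label{s1}

\subsection{Normal form}
Let $n=n_1+n_2$ with $n_1\ge0$ and $n_2\ge1$. Matrices are written in blocks accordingly.

\medbreak\noindent{\bf Assumption D.}
\begin{itemize}
\item[(D1)] $S^0(U)=\diag(S^0_{11}(U),S^0_{22}(U))$ is symmetric positive definite.
\item[(D2)] The blocks $S^\alpha_{11}(U)$ and the matrices $S^\alpha(\bU)$ are symmetric.
\item[(D3)] $Y^{\alpha\beta}=\diag(0,Z^{\alpha\beta})$, and there is $c>0$ such that
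$\sum Z^{\alpha\beta}(\bU)\xi_\alpha\xi_\beta\,\eta\cdot\eta\ge c|\xi|^2|\eta|^2$ for
$\xi\in\R^d$, $\eta\in\R^{n_2}$.
\item[(D4)] $f=(0,f^2)$, where $f^2$ is a quadratic form in $\n U$ with coefficients smooth in $U$.
\end{itemize}
This is Assumption D of \cite{AD}, except that full symmetry and ellipticity are required at
$\bU$ only.

Let $V=U-\bU$. After a constant block diagonal change of unknown, we may assume that
$S^0(\bU)=I$. We set
\begin{gather*}
A^\alpha(V)=\bigl((S^0_{11})^{-1}S^\alpha_{11}\bigr)(\bU+V),\qquad G^\alpha(V)=A^\alpha(V)-A^\alpha(0),\\
a(\xi)=\sum S^\alpha(\bU)\xi_\alpha,\qquad b(\xi)=\sum Z^{\alpha\beta}(\bU)\xi_\alpha\xi_\beta,
\qquad P(\xi)=ia(\xi)+\diag(0,b(\xi)).
\end{gather*}
Multiplying \eqref{sys} by $(S^0(U))^{-1}$ turns it into
\begin{equation}\label{eq}
\cL(V)V=\cR(V),\qquad\text{where}\quad
\cL(\tV)V=\pt V+P(D)V+\bigl(G(\tV)\cdot\n V^1,\,0\bigr).
\end{equation}
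If $\Phi$ stands for smooth functions vanishing at $0$, then $\cR^1(V)$ is a sum of terms
$\Phi(V)\n V^2$, and $\cR^2(V)$ is a sum of terms
\begin{equation}\label{terms}
\Phi(V)\n V,\qquad\Phi(V)\n^2V^2,\qquad\n V\otimes\n V,\qquad\Phi(V)\n V\otimes\n V.
\end{equation}

\subsection{The Shizuta--Kawashima condition}
In this normalization the condition reads:
\begin{itemize}
\item[(SK)] For every $\omega\in\mathbb S^{d-1}$, no eigenvector of $a(\omega)$ has the form $(\phi,0)$.
\end{itemize}
Equivalently, no eigenvector of $a_{11}(\omega)$ lies in $\ker a_{21}(\omega)$. It implies that,
on every bounded set of frequencies,
\begin{equation}\label{sk}
|e^{-tP(\xi)}|\le Ce^{-c|\xi|^2t},\qquad t\ge0.
\end{equation}
This bound is classical \cite{SK}, and we recall its proof in Appendix \ref{aA}.

\subsection{Parabolic mode and damping}
We use the following variant of the parabolic mode of \cite{AD}:
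\begin{equation}\label{W}
W_j=V^2_j+ib(D)^{-1}a_{21}(D)V^1_j.
\end{equation}
If $\cL(\tV)V=F$, then
\begin{align}
\pt V^1_j+A(\tV)\cdot\n V^1_j+M(D)V^1_j&=F^1_j-ia_{12}(D)W_j+\cC_j,\label{eqV1}\\
\pt W_j+b(D)W_j&=F^2_j-ia_{22}(D)V^2_j+ib(D)^{-1}a_{21}(D)\pt V^1_j,\label{eqW}
\end{align}
with $\cC_j=\sum_\alpha[G^\alpha(\tV),\D_j]\partial_\alpha V^1$ and $M=a_{12}b^{-1}a_{21}$.
The symbol $M$ is homogeneous of degree $0$. By (D2) and (D3), there is $c_1>0$ such that
\begin{equation}\label{Mpos}
\re\langle M(\omega)\phi,\phi\rangle\ge c_1|a_{21}(\omega)\phi|^2,
\qquad\omega\in\mathbb S^{d-1},\ \phi\in\mathbb C^{n_1}.
\end{equation}
The next hypothesis is needed only when the local integrability exponent differs from $2$.

\medbreak\noindent{\bf Assumption T.}
The matrices $A^\alpha(V)$ are all diagonal in one fixed basis of $\R^{n_1}$, and they commute
with all the matrices $M(\omega)$.
\medbreak

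It always holds if $n_1\le1$. It also follows from Hypotheses (H4)--(H6) of \cite{Ad}, which ask
in addition that $M$ be constant and diagonal in that basis.

\subsection{Functional framework}
Let $R\ge1$ be a power of $2$. For $1\le p,q\le\infty$, set
\[
\|u\|_{p,q,R}=\Bigl\|\bigl(\|u\|_{L^p(R(m+[0,1)^d))}\bigr)_{m\in\Z^d}\Bigr\|_{\ell^q}.
\]
Given $p,q\ge2$, we attach to the frequency $2^j$ the norm
\begin{equation}\label{block}
[u]_j=2^{jd/2}\|u\|_{2,q,4^{-j}}\quad\text{if }j\le0,\qquad\qquad
[u]_j=2^{jd/p}\|u\|_{p,q,1}\quad\text{if }j>0.
\end{equation}
It is normalized so that $\|u_j\|_{L^\infty}\lesssim[u_j]_j$. The space of data $X_{p,q}$
consists of the bounded functions $V_0$ such that $\|\dot S_jV_0\|_{L^\infty}\to0$ as
$j\to-\infty$ and
\[
\|V_0\|_{X_{p,q}}=\sup_{j\le0}2^{-j}[V_{0,j}]_j
+\sum_{j>0}\bigl(2^j[V^1_{0,j}]_j+[V^2_{0,j}]_j\bigr)<\infty.
\]
For $p=q=2$, this is the norm in \eqref{old} with $\dot B^{d/2-1}_{2,\infty}$ in place of
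$\dot B^{d/2-1}_{2,1}$. The space grows with $q$.

For nonnegative sequences, and for functions on $[0,T]\times\R^d$, we put
\[
\|r\|_\fn=\sup_{j\le0}2^{-j}r_j+\sum_{j>0}r_j,\qquad
[u]_{j,\rho}=\bigl\|(1+\mu_j^2t)\,[u_j(t)]_j\bigr\|_{L^\rho(0,T)}.
\]
Solutions are measured by $\|V\|_\cY=\|(y_j)\|_\fn$, where
\begin{equation}\label{yj}
y_j=\max(1,2^j)\bigl([V^1]_{j,\infty}+\mu_j^2[V^1]_{j,1}\bigr)+[V^2]_{j,\infty}+4^j[V^2]_{j,1}.
\end{equation}
Uniqueness will hold in the uniformly local spaces $\cB^s$, whose norm is
\[
\|u\|_{\cB^s}=\|\dot S_1u\|_{p,\infty,1}+\sum_{j>0}2^{js}\|u_j\|_{p,\infty,1}.
\]

\section{Main results}\label{s2}

\begin{thm}\label{main}
Let $d\ge2$ and $q=8d/(d+2)$. Let Assumption D and Condition (SK) hold. Take $p=2$ or, if
Assumption T holds, any $p\in[2,2d)$. There are $\ee_0,C>0$ such that, whenever
$\|V_0\|_{X_{p,q}}\le\ee_0$, System \eqref{sys} with data $\bU+V_0$ has a global solution
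$\bU+V$ with
\begin{equation}\label{class}
V^1\in C(\R_+;\cB^{d/p+1}),\qquad
V^2\in C(\R_+;\cB^{d/p})\cap L^1_{loc}(\R_+;\cB^{d/p+2}).
\end{equation}
It is the only solution in this class. It satisfies $\|V\|_\cY\le C\|V_0\|_{X_{p,q}}$ with
$T=\infty$, and
\begin{equation}\label{bound}
\|V(t)\|_{X_{p,q}}+\sqrt{1+t}\,\|V(t)\|_{L^\infty}\le C\|V_0\|_{X_{p,q}}\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

By H\"older's inequality on each cube, $2^{-j}[u]_j\le2^{j(2d/r-d/2-1)}\|u\|_{L^r}$ if $j\le0$ and
$2\le r\le q$. Likewise $\|u\|_{p,q,1}\le\|u\|_{L^r}$ if $p\le r\le q$. This gives a statement in
the usual Besov spaces.

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{main}, let $2\le r_1\le q_d$ and $p\le r_2\le q_d$. The
conclusions of that theorem hold as soon as
\begin{equation}\label{new}
\|V_0\|^l_{\dot B^{2d/r_1-d/2-1}_{r_1,\infty}}+\|V_0^1\|^h_{\dot B^{d/p+1}_{r_2,1}}
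+\|V_0^2\|^h_{\dot B^{d/p}_{r_2,1}}\ll1.
\end{equation}
\end{cor}

\begin{rmq}
For $r_1=2$ and $r_2=p$, Condition \eqref{new} is already weaker than \eqref{old}. Hence all the
data of \cite[Theorem 2.1]{AD} and \cite[Theorem 2.1]{Ad} are covered, up to the value of the
smallness constant. The solutions built there satisfy \eqref{class}, so they coincide with ours.

Every choice $r_1>2$ lies outside these two theorems. Under Assumption D and (SK) alone, so does
every choice $r_2>2$. Under Assumption T and with $r_2=p$, the largest admissible $p$ increases
from $4$ to $24/5$ if $d=3$. As $d\to\infty$, it tends to $8$ instead of $2$.
\end{rmq}

\begin{rmq}
Here are three kinds of data allowed by Corollary \ref{cor} with $p=2$, and not in general by
\eqref{old}.
\begin{itemize}
\item Small data in $W^{k,r}$, with $k>d/2+1$ and $2\le r\le4d/(d+2)$. For $d=2$, smallness in
$H^k$, $k>2$, is thus enough.
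\item Small multiples of $(1+|x|^2)^{-1/2}$, which has the critical decay.
\item Small multiples of $(1+|x|^2)^{-\beta/2}\cos x_1$, with $(d+2)/8<\beta\le d/2$. Their low
frequency blocks are not all in $L^2$.
\end{itemize}
\end{rmq}

The second result shows that $q_d$ cannot be increased. It concerns the system
\begin{equation}\label{ex}
\pt v=\Delta v,\qquad\pt\vartheta+\dive u-\Delta\vartheta=|\n v|^2,\qquad\pt u+\n\vartheta-\Delta u=0,
\end{equation}
in which a decaying oscillation produces heat, and hence sound. This system satisfies Assumptions
D and T and Condition (SK) with $n_1=0$, and it belongs to the class of \cite{AD}. Appending a
decoupled linear system gives an example with $n_1\ge1$.

\begin{thm}\label{sharp}
Let $d\ge2$ and $p\ge2$. In each of the following cases there is a sequence of Schwartz data for
\eqref{ex}, tending to $0$ in $X_{p,q}$ and in every $W^{k,q}$, along which the solutions
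$V=(v,\vartheta,u)$ behave as indicated.
\begin{enumerate}
\item If $q>8d/(d+2)$, then $\|V(1)\|_{X_{p,q}}\to\infty$.
\item If $q>4(2d-1)/(d+1)$, then $\sup_{t}\sqrt t\,\|V(t)\|_{L^\infty}\to\infty$.
\item If $q>4(2d-1)/(d-1)$, then $\sup_{t}\|V(t)\|_{L^\infty}\to\infty$.
\end{enumerate}
\end{thm}

\begin{rmq}
By (1), $q_d$ is exactly the largest exponent for which \eqref{bound} holds throughout the class.
Items (2) and (3) measure the solution in $L^\infty$ only, so they do not depend on our choice of
solution space. The threshold in (2) exceeds $q_d$ by $\frac{4(d-2)}{(d+1)(d+2)}$. This is $0$ if
$d=2$ and at most $2/7$ in any dimension.

We do not know whether the $L^\infty$ decay holds inside this gap, and we do not claim finite time
blow-up. Nor do we address the results with one derivative less at high frequencies, such as
\cite[Theorem 2.3]{AD} and \cite{GSY}, which need additional structure.
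\end{rmq}

\section{Proof of Theorem \ref{main}}\label{s3}

We assume that $n_1\ge1$. If $n_1=0$, one omits everything that concerns $V^1$. Besides $\cY$, we
use the norms
\[
\|u\|_\cE=\bigl\|\bigl([u]_{j,\infty}+2^j[u]_{j,2}+2^j\mu_j[u]_{j,1}\bigr)_j\bigr\|_\fn,\qquad
\|F\|_\cN=\bigl\|\bigl([F]_{j,1}\bigr)_j\bigr\|_\fn,
\]
and we denote by $\|g\|_*$ the norm of $t\mapsto\|g(t)\|_{L^\infty}$ in $L^1(0,T)+L^2(0,T)$.
Interpolation in time and the bound $\sum_jr_j\lesssim\|r\|_\fn$ give
\begin{equation}\label{emb}
\begin{gathered}
\|V\|_\cE+\|\n^2V^2\|_\cN\lesssim\|V\|_\cY,\\
\|u\|_{L^\infty_T(L^\infty)}+\|\n u\|_{L^2_T(L^\infty)}\lesssim\|u\|_\cE,\qquad
\|F\|_{L^1_T(L^\infty)}\lesssim\|F\|_\cN.
\end{gathered}
\end{equation}
Unlike in \cite{AD}, $\n V$ need not belong to $L^1(\R_+;L^\infty)$. Thanks to the damping of
$V^1$, the $L^2$ bound in time will be enough.

\subsection{A priori estimates}

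\subsubsection*{Low frequencies}
The choice of the cubes in \eqref{block} is dictated by the following estimate.

\begin{propo}\label{low}
For every $J\ge0$ there are $c,C>0$ such that
\[
[e^{-tP(D)}u_j]_j\le Ce^{-c\mu_j^2t}[u_j]_j,\qquad j\le J,\quad t\ge0.
\]
\end{propo}

\begin{proof}
Let $R=\mu_j^{-2}$. If $0<j\le J$, then $[u_j]_j\simeq\|u_j\|_{2,q,1}$ by Lemma \ref{B1}. In all
cases it is thus enough to estimate the multiplier
$m(\xi)=e^{-tP(\xi)}\widetilde\varphi(2^{-j}\xi)$ in the norm $\|\cdot\|_{2,q,R}$.

The derivatives of $P$ are bounded on the support of $m$. By \eqref{sk} and repeated use of
\begin{equation}\label{dexp}
\partial_\xi e^{-tP}=-\int_0^te^{-(t-s)P}(\partial_\xi P)e^{-sP}\,ds,
\end{equation}
we get, for $|\gamma|\le d+1$ and some $c>0$,
\[
|\partial^\gamma m|\lesssim(1+t+2^{-j})^{|\gamma|}e^{-2ct/R}\lesssim R^{|\gamma|}e^{-ct/R}.
\]
Let $Q'$ be a cube of the grid of side $R$, with center $x'$. The formulas of Plancherel and
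Leibniz yield
\[
\|(x-x')^\gamma m(D)(1_{Q'}u)\|_{L^2}\lesssim R^{|\gamma|}e^{-ct/R}\|u\|_{L^2(Q')},\qquad|\gamma|\le d+1.
\]
Hence, for any cube $Q$ of the grid,
\[
\|m(D)(1_{Q'}u)\|_{L^2(Q)}\lesssim e^{-ct/R}\bigl(1+R^{-1}\operatorname{dist}(Q,Q')\bigr)^{-d-1}\|u\|_{L^2(Q')}.
\]
Young's inequality on $\Z^d$ completes the proof.
\end{proof}

\subsubsection*{High frequencies: the hyperbolic mode}
The next two propositions hold for any $q\in[2,\infty]$, with $p$ as in Theorem \ref{main}. We write
\[
\Lambda(t)=\|(\n\tV,\pt\tV)(t)\|_{L^\infty}
\]
and assume that $\Lambda$ is locally integrable.

\begin{propo}\label{damp}
There are $J_0\ge4$ and $\ee_1,c,C>0$ with the following property. Let $j>J_0$ and
$|\tV|\le\ee_1$. Let $z$ have its spectrum in the support of $\varphi(2^{-j}\cdot)$, be absolutely
continuous in time for the norm $\|\cdot\|=\|\cdot\|_{p,q,1}$, and solve
\begin{equation}\label{eqz}
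\pt z+A(\tV)\cdot\n z+M(D)z=h.
\end{equation}
Then
\begin{equation}\label{estz}
\|z(t)\|\le Ce^{-ct}\|z(0)\|+C\int_0^te^{-c(t-s)}\bigl(\|h\|+\Lambda\|z\|\bigr)\,ds.
\end{equation}
\end{propo}

\begin{proof}
In the first two steps we prove \eqref{estz} for the norm of $L^p(\R^d)$, assuming only that the
spectrum of $z$ lies in $\{2^{j-1}\le|\xi|\le3\cdot2^j\}$.

\smallskip\noindent\emph{Step 1: the case $p=2$.}
By (SK), Lemma \ref{A1} applies to $a_{11}$ and $L=a_{21}^Ta_{21}$. It provides a bounded Hermitian
$K(\omega)$ with $i[K,a_{11}]+L\ge c_2I$. Let $\kappa(\xi)=|\xi|^{-1}K(\xi/|\xi|)$ and
$S=S^0_{11}(\bU+\tV)$. The matrices $SA^\alpha(\tV)$ are symmetric, and $|S-I|\lesssim\ee_1$.
Integrating by parts and using \eqref{Mpos}, we get
\[
\frac d{dt}\int Sz\cdot z\le-2c_1\langle L(D/|D|)z,z\rangle
+C(\ee_1+\Lambda)\|z\|_{L^2}^2+C\|h\|_{L^2}\|z\|_{L^2}.
\]
On the spectrum of $z$ we have $|\kappa|\lesssim2^{-j}$. Moreover
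$\|G(\tV)\cdot\n z\|_{L^2}\lesssim\ee_12^j\|z\|_{L^2}$. Therefore
\[
\frac d{dt}\langle\kappa(D)z,z\rangle\le-c_2\|z\|_{L^2}^2+\langle L(D/|D|)z,z\rangle
+C(\ee_1+2^{-j})\|z\|_{L^2}^2+C\|h\|_{L^2}\|z\|_{L^2}.
\]
Set $\mathcal H=\int Sz\cdot z+2c_1\langle\kappa(D)z,z\rangle$. If $\ee_1$ and $2^{-J_0}$ are small,
then $\mathcal H\simeq\|z\|_{L^2}^2$ and
\[
\mathcal H'+2c\mathcal H\le C\bigl(\|h\|_{L^2}+\Lambda\|z\|_{L^2}\bigr)\sqrt{\mathcal H}.
\]
This gives \eqref{estz} in $L^2$.

\smallskip\noindent\emph{Step 2: general $p$, under Assumption T.}
Since $M(\omega)$ commutes with $a_{11}(\omega)$, each of its eigenspaces contains an eigenvector
of $a_{11}(\omega)$. By \eqref{Mpos} and (SK), the eigenvalues of $M(\omega)$ thus have positive real
part. By compactness of the sphere, $e^{-\tau M(\omega)}$ decays exponentially, uniformly in
$\omega$. Using \eqref{dexp} for $M$ and rescaling, we see that the kernel $k_\tau$ of
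$e^{-\tau M(D)}\widetilde\varphi(2^{-j}D)$ satisfies
\[
\|(1+2^j|x|)k_\tau\|_{L^1}\le Ce^{-c\tau}.
\]
Fix $t$ and let $w(s)=k_{t-s}*z(s)$, so that $w(t)=z(t)$. The values of $k_\tau$ commute with the
matrices $A^\alpha$. Hence, writing $A(x)$ for $A(\tV(s,x))$,
\[
\partial_sw+A\cdot\n w=k_{t-s}*h+\int k_{t-s}(x-x')\bigl(A(x)-A(x')\bigr)\cdot\n z(x')\,dx'.
\]
The right-hand side is bounded in $L^p$ by $Ce^{-c(t-s)}(\|h\|_{L^p}+\Lambda\|z\|_{L^p})$. In the
basis given by Assumption T, the left-hand side consists of scalar transport operators. The usual
$L^p$ estimate for them costs a further term
$C\Lambda\|w\|_{L^p}\le Ce^{-c(t-s)}\Lambda\|z\|_{L^p}$. Integrating over $[0,t]$ gives
\eqref{estz} in $L^p$.

\smallskip\noindent\emph{Step 3: localization.}
Take a real Schwartz function $\theta$, with spectrum in the unit ball, such that $\theta\ge1$ on
$[0,1]^d$. For a large power $\ell$ of $2$, let $\theta_m(x)=\theta(x/\ell-m)$, $m\in\Z^d$. By
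Young's inequality on $\Z^d$ we have, uniformly in $\ell$ and $y\in\R^d$,
\[
\bigl\|(\|\theta_mu\|_{L^p})_m\bigr\|_{\ell^q}\simeq\|u\|_{p,q,\ell},\qquad
\bigl\|(\|\n\theta_m(\cdot+y)\,u\|_{L^p})_m\bigr\|_{\ell^q}\lesssim\ell^{-1}\|u\|_{p,q,\ell}.
\]
The function $\theta_mz$ has the spectrum required in Steps 1 and 2. It solves \eqref{eqz} with
source
\[
\theta_mh+(A(\tV)\cdot\n\theta_m)z+[M(D),\theta_m]z.
\]
Here $M(D)$ acts by convolution with the kernel of $M(D)\widetilde\varphi(2^{-j}D)$, whose first
moment is $O(2^{-j})$. By Taylor's formula, the last two terms are therefore
$O(\ell^{-1}\|z\|_{p,q,\ell})$ in $\ell^q_m(L^p)$.

We apply the $L^p$ estimate to each $\theta_mz$ and take the $\ell^q$ norm. This gives \eqref{estz}
for $\|\cdot\|_{p,q,\ell}$, with $\Lambda+\ell^{-1}$ in place of $\Lambda$ and with constants
independent of $\ell$. For $\ell$ large, Gronwall's lemma removes $\ell^{-1}$ at the price of
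halving $c$. Once $\ell$ is fixed, the norms $\|\cdot\|_{p,q,\ell}$ and $\|\cdot\|_{p,q,1}$ are
equivalent.
\end{proof}

\subsubsection*{High frequencies: coupling with the parabolic mode}

\begin{propo}\label{high}
There are $J\ge J_0$ and $\ee_2>0$ with the following property. Assume that $|\tV|\le\ee_2$,
$\|\Lambda\|_{L^1+L^2}\le\ee_2$ and $\cL(\tV)V=F$ on $[0,T]$. Then, for every $j>J$ such that $y_j$
is finite,
\begin{equation}\label{esthigh}
y_j\lesssim2^j[V^1_{0,j}]_j+[V^2_{0,j}]_j+2^j[F^1]_{j,1}+[F^2]_{j,1}
+[G(\tV)\cdot\n V^1]_{j,1}+2^j\!\int_0^T\!(1+t)[\cC_j]_j\,dt.
\end{equation}
\end{propo}

\begin{proof}
Call $\rho_j$ the right-hand side. By Lemma \ref{B1}(a), a smooth homogeneous multiplier of degree
$m$ acts on the $j$-th block with norm $O(2^{jm})$.

Apply Proposition \ref{damp} to \eqref{eqV1}, and use $1+t\le(1+s)(1+t-s)$. The term containing
$\Lambda$ is at most $C\ee_2([V^1]_{j,\infty}+[V^1]_{j,2})$, so it can be absorbed. We obtain
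\[
2^j\bigl([V^1]_{j,\infty}+[V^1]_{j,1}\bigr)\lesssim\rho_j+4^j[W]_{j,1}.
\]
By (D3) and \eqref{dexp} for $b$, the kernel of $e^{-tb(D)}\widetilde\varphi(2^{-j}D)$ has $L^1$
norm $O(e^{-c4^jt})$. We apply Duhamel's formula to \eqref{eqW}, in which we substitute
\[
\pt V^1=F^1-G(\tV)\cdot\n V^1-ia_{11}(D)V^1-ia_{12}(D)V^2.
\]
This gives
\[
[W]_{j,\infty}+4^j[W]_{j,1}\lesssim\rho_j+2^j[V^2]_{j,1}+[V^1]_{j,1}\lesssim\rho_j+2^{-j}y_j.
\]
Finally, $[V^2_j]_j\le[W_j]_j+C2^{-j}[V^1_j]_j$ by \eqref{W}. Altogether
$y_j\le C\rho_j+C2^{-j}y_j$, and we choose $J$ so that $C2^{-J}\le1/2$.
\end{proof}

\subsubsection*{The global estimate}
We return to $q=q_d$ and write $X=X_{p,q}$.

\begin{propo}\label{glob}
Let $\tV,V\in C^1([0,T];H^\infty)$ satisfy $\cL(\tV)V=F$. If $\ee=\|\tV\|_\cY+\|\pt\tV\|_*$ is small
enough, independently of $T$, then
\begin{gather}
\|V\|_\cY+\|\pt V\|_*\lesssim\|V_0\|_X+\|F\|_\cN+\|\n F^1\|_\cN,\label{lin}\\
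\|\cR(\tV)\|_\cN+\|\n\cR^1(\tV)\|_\cN\lesssim\ee^2.\label{nonlin}
\end{gather}
\end{propo}

\begin{proof}
Since $d\ge2$, we have $2^{-j}[V_j]_j\lesssim\|V\|_{L^2}$ for $j\le0$. So $\|V\|_\cY$ is finite.
Write $G=G(\tV)$. Lemma \ref{B3} and \eqref{emb} give
\[
\|G\|_\cE\lesssim\ee,\qquad\|G\cdot\n V^1\|_\cN\lesssim\ee\|V\|_\cY.
\]
For $j\le J$, we use Duhamel's formula, Proposition \ref{low} and
$1+\mu_j^2t\le(1+\mu_j^2s)(1+\mu_j^2(t-s))$. They yield
\[
y_j\lesssim[V_{0,j}]_j+[F]_{j,1}+[G\cdot\n V^1]_{j,1}.
\]
For $j>J$ we use \eqref{esthigh}. By Lemma \ref{B4} and the Cauchy--Schwarz inequality in time,
\begin{multline*}
\sum_{j>J}2^j\int_0^T(1+t)[\cC_j]_j\,dt
\lesssim\|\n G\|_{L^2_T(L^\infty)}\sum_{i>0}2^i[V^1]_{i,2}\\
+\|\n V^1\|_{L^2_T(L^\infty)}\sum_{i>0}2^i[G]_{i,2}\lesssim\ee\|V\|_\cY.
\end{multline*}
Taking the $\fn$ norm and absorbing $C\ee\|V\|_\cY$, we get the bound on $\|V\|_\cY$. The bound on
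$\|\pt V\|_*$ then follows from the equation and \eqref{emb}.

The terms of $\cR(\tV)$ are those listed in \eqref{terms}. The terms of $\n\cR^1(\tV)$ are
$\n(\Phi(\tV))\otimes\n\tV^2$ and $\Phi(\tV)\n^2\tV^2$. Each of them is $O(\ee^2)$ in $\cN$ by
Lemma \ref{B3} and \eqref{emb}.
\end{proof}

\subsection{Existence and uniqueness}
As usual for quasilinear hyperbolic equations, differences are estimated with one derivative less.
Let $\sigma=d/p$. The condition $p<2d$ means that $\sigma>1/2$, and it is used only in this
subsection. On an interval $I=[t_0,t_1]$ of length at most $1$, we set
\begin{align*}
\|V\|_\cS&=\|V\|_{L^\infty(I;\cB^\sigma)}+\|V\|_{L^2(I;\cB^{\sigma+1})}+\|V^2\|_{L^1(I;\cB^{\sigma+2})},\\
\|V\|_\cZ&=\|V^1\|_{L^\infty(I;\cB^\sigma)}+\|V^2\|_{L^\infty(I;\cB^{\sigma-1})}+\|V^2\|_{L^1(I;\cB^{\sigma+1})}.
\end{align*}
We have $\|V\|_\cS\lesssim\|V\|_\cY$ and, by interpolation,
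$\|V\|_{L^2(I;\cB^\sigma)}\lesssim\|V\|_\cZ$.

\begin{propo}\label{diff}
There are $\ee_3,C>0$ with the following property. Let $\cL(\tV)V=\cR(\tV)$ and
$\cL(\tV')V'=\cR(\tV')$ on $I$, with $\|V-V'\|_\cZ<\infty$. Assume that $\|\tV\|_\cS$,
$\|\tV'\|_\cS$, $\|V'\|_\cS$ and $\|\pt\tV\|_*$ are at most $\ee_3$. Then
\[
\|V-V'\|_\cZ\le C\|(V-V')(t_0)\|_{\cB^\sigma\times\cB^{\sigma-1}}+\tfrac12\|\tV-\tV'\|_\cZ.
\]
\end{propo}

\begin{proof}
We may take $t_0=0$. The difference $E=V-V'$ solves $\cL(\tV)E=F$ with
\[
F=\cR(\tV)-\cR(\tV')-\bigl((G(\tV)-G(\tV'))\cdot\n V'^1,\,0\bigr).
\]
We apply \eqref{esthigh} with $q=\infty$, multiply by $2^{-j}$ and sum over $j>J$. For
$\dot S_1E$ and the blocks $0<j\le J$, we use Duhamel's formula and the fact that the kernel of
$e^{-tP(D)}\dot S_{J+2}$ is bounded in $L^1$ for $t\le1$. By Lemmas \ref{B4} and \ref{B5},
\[
\|G(\tV)\cdot\n E^1\|_{\cB^{\sigma-1}}+\sum_{j>J}[\cC_j]_j
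\lesssim\|\tV\|_{\cB^{\sigma+1}}\|E^1\|_{\cB^\sigma}.
\]
After integration in time, these terms can be absorbed. Hence
\[
\|E\|_\cZ\lesssim\|E(0)\|_{\cB^\sigma\times\cB^{\sigma-1}}
+\|F^1\|_{L^1(\cB^\sigma)}+\|F^2\|_{L^1(\cB^{\sigma-1})}.
\]
Let $\delta=\tV-\tV'$ and $\delta\Phi=\Phi(\tV)-\Phi(\tV')$. Taylor's formula and Lemma \ref{B5} give
$\|\delta\Phi\|_{\cB^s}\lesssim\|\delta\|_{\cB^s}$ for $s=\sigma-1$ and $s=\sigma$. Up to smooth
factors that are bounded in $L^\infty(\cB^\sigma)$, the terms of $F$ are listed below. The last
column gives the spaces to which we apply the product law of Lemma \ref{B5}.
\[
\begin{array}{lll}
\text{term}&\text{bounded in}&\text{factors taken in}\\[2pt]
\delta\Phi\,(\n\tV',\n V')&L^1(\cB^\sigma)&L^2(\cB^\sigma)\times L^2(\cB^\sigma)\\
\Phi(\tV)\,\n\delta^2&L^1(\cB^\sigma)&L^\infty(\cB^\sigma)\times L^1(\cB^\sigma)\\
\Phi(\tV)\,(\n\delta,\n^2\delta^2)&L^1(\cB^{\sigma-1})&L^\infty(\cB^\sigma)\times L^1(\cB^{\sigma-1})\\
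\delta\Phi\,(\n^2\tV'^2,\n\tV'\otimes\n\tV')&L^1(\cB^{\sigma-1})&L^\infty(\cB^{\sigma-1})\times L^1(\cB^\sigma)\\
(\n\tV,\n\tV')\otimes\n\delta&L^1(\cB^{\sigma-1})&L^2(\cB^\sigma)\times L^2(\cB^{\sigma-1})
\end{array}
\]
Only the first two lines occur in $F^1$. Every term is $O(\ee_3\|\delta\|_\cZ)$, and the result
follows for $\ee_3$ small.
\end{proof}

\subsubsection*{Approximate solutions}
Let $\zeta$ be a real Schwartz function with spectrum in the unit ball and $\zeta(0)=1$. For
$\ell\ge2^{N+2}$, consider
\[
\zeta(\cdot/\ell)\sum_{|j|\le N}V_{0,j}\ \in H^\infty.
\]
Its $j$-th term has spectrum in $\{2^{j-1}\le|\xi|\le3\cdot2^j\}$, so its norm in $X$ is
$O(\|V_0\|_X)$ by Lemma \ref{B2}(a). Since $q<\infty$, each $V_{0,j}$ tends to $0$ at infinity. Taking
first $N$ and then $\ell$ large, we thus find $V_0^{(\nu)}\in H^\infty$ with
\[
\|V_0^{(\nu)}\|_X\lesssim\|V_0\|_X,\qquad\|V_0^{(\nu)}-V_0\|_{\cB^\sigma}\le2^{-\nu}.
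\]
Starting from $V^{(0)}=0$, we define $V^{(\nu+1)}$ by the linear problem
\[
\cL(V^{(\nu)})V^{(\nu+1)}=\cR(V^{(\nu)}),\qquad V^{(\nu+1)}(0)=V_0^{(\nu+1)}.
\]
This problem has a global solution in $C^1(\R_+;H^\infty)$. Indeed, it couples a linear symmetric
hyperbolic system for the first component with a constant coefficient parabolic system for the
second. We solve them in $C([0,T];H^s)$ and in $C([0,T];H^s)\cap L^2_T(H^{s+1})$, respectively
\cite[Chapters 3 and 4]{BCD}. The remaining first order terms are then a perturbation of norm
$O(\sqrt T)$, and the argument can be iterated in time, for every $s$.

Let $\mathcal A_\nu=\|V^{(\nu)}\|_\cY+\|\pt V^{(\nu)}\|_*$. As long as $\mathcal A_\nu$ is small,
Proposition \ref{glob} gives $\mathcal A_{\nu+1}\le C_1(\|V_0\|_X+\mathcal A_\nu^2)$. If $\ee_0$ is
small enough, it follows by induction that
\begin{equation}\label{unif}
\mathcal A_\nu\le2C_1\|V_0\|_X\qquad\text{for all }\nu\text{ and all }T.
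\end{equation}

\subsubsection*{Convergence}
For $m\in\mathbb N$, let $d_\nu(m)$ be the $\cZ$ norm of $V^{(\nu+1)}-V^{(\nu)}$ on $[m,m+1]$.
Proposition \ref{diff} gives
\[
d_\nu(0)\le C2^{-\nu}+\tfrac12d_{\nu-1}(0),\qquad
d_\nu(m)\le Cd_\nu(m-1)+\tfrac12d_{\nu-1}(m)\quad(m\ge1).
\]
By induction on $m$, all the series $\sum_\nu d_\nu(m)$ converge. So $V^{(\nu)}$ has a limit $V$ in
$\cZ$ on every unit interval. Each dyadic block converges uniformly on $[0,T]\times\R^d$, for every
$T$. Hence \eqref{unif} and Fatou's lemma give $\|V\|_\cY\le2C_1\|V_0\|_X$ and
$\|\dot S_jV\|_{L^\infty}\lesssim2^j$ for $j\le0$.

The table above shows that the nonlinear terms converge in $L^1_{loc}(\R_+;\cB^{\sigma-1})$. Thus $V$
solves \eqref{eq} with data $V_0$. The function $\dot S_1V$ and the blocks $V_j$ are continuous in
time, and $\sum_{j>0}y_j<\infty$. This yields \eqref{class}. Finally,
$\|V(t)\|_X\lesssim\|V\|_\cY$ and
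\[
\|V(t)\|_{L^\infty}\lesssim\|V\|_\cY\Bigl(\sum_{j\le0}\frac{2^j}{1+4^jt}+\frac1{1+t}\Bigr)
\lesssim\frac{\|V\|_\cY}{\sqrt{1+t}},
\]
which proves \eqref{bound}.

\subsubsection*{Uniqueness}
From the equation, $|\pt V|\lesssim|\n V|+|\n V|^2+|\n^2V^2|$. So $\|\pt V\|_*\lesssim\ee_0$ by
\eqref{emb}. Let $V'$ be a solution in the class \eqref{class} that agrees with $V$ up to a time
$t_0\ge0$. As the length of $I=[t_0,t_1]$ tends to $0$, $\|V'\|_\cS$ tends to
$\|V(t_0)\|_{\cB^\sigma}\lesssim\ee_0$. On a short interval, Proposition \ref{diff} therefore applies
with $\tV=V$ and $\tV'=V'$, and it gives $V=V'$ there. By continuity, $V=V'$ for all times.\qed

\section{Proof of Theorem \ref{sharp}}\label{s4}

Let $\lambda\to0$ and $\cV=\cV(\lambda)>0$. Let $\psi\in C_c^\infty(\R^d)$ be real, with
\begin{equation}\label{psi}
\|\psi\|_{L^r}+\lambda^{-1}\|\n\psi\|_{L^r}\lesssim\cV^{1/r},\qquad2\le r\le\infty.
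\end{equation}
We take $\vartheta_0=0$, $u_0=0$ and $v_0=\ee\cos(x_1)\,\chi(8D)\psi$. The spectrum of $v_0$ lies in
$\{5/6\le|\xi|\le7/6\}$, so that
\begin{equation}\label{data}
\|V_0\|_{X_{p,q}}+\|V_0\|_{W^{k,q}}\le C_k\,\ee\,\cV^{1/q}.
\end{equation}
The solution is global, with $v(t)=e^{t\Delta}v_0$ and
\begin{equation}\label{theta}
\vartheta(t)=\int_0^te^{(t-s)\Delta}\cos\bigl((t-s)|D|\bigr)|\n v(s)|^2\,ds.
\end{equation}

We first expand the source. We have $\n v(s)=\ee\re(e^{ix_1}m_s(D)\psi)$, where
\[
m_s(\xi)=i(e_1+\xi)e^{-s|e_1+\xi|^2}\chi(8\xi).
\]
The kernel of $m_s(D)$, multiplied by $1+|x|$, has $L^1$ norm $O(e^{-s/2})$. Hence
\[
\|m_s(D)\psi-ie^{-s}\psi\,e_1\|_{L^r}\lesssim\lambda e^{-s/2}\cV^{1/r}.
\]
Now square, and use
$2\psi^2\cos2x_1=\partial_1(\psi^2\sin2x_1)-\partial_1(\psi^2)\sin2x_1$. We obtain
\begin{equation}\label{source}
\begin{gathered}
|\n v(s)|^2=\ee^2\Bigl(\tfrac12e^{-2s}\psi^2+E_1(s)+\partial_1E_2(s)\Bigr),\\
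\lambda^{-1}\|E_1(s)\|_{L^2}+\|E_2(s)\|_{L^2}\lesssim e^{-s}\cV^{1/2}.
\end{gathered}
\end{equation}

\subsection{Norm inflation}
Let $\lambda=2^j$ with $j\to-\infty$, and fix a nonzero real $\zeta\in C_c^\infty((0,1)^d)$. The
function
\[
\psi(x)=\zeta(\lambda^2x)\cos\bigl(\tfrac7{10}\lambda x_2\bigr)
\]
satisfies \eqref{psi} with $\cV=\lambda^{-2d}$. We have $\varphi(0)=0$ and
$\varphi(\pm\frac75e_2)=1$. So, up to an error $O(\lambda\cV^{1/2})$ in $L^2$,
\[
\D_j(\psi^2)=\tfrac12\zeta^2(\lambda^2x)\cos\bigl(\tfrac75\lambda x_2\bigr).
\]
On the support of $\varphi(2^{-j}\cdot)$ and for $t\le1$, we have
$e^{-t|\xi|^2}\cos(t|\xi|)=1+O(\lambda^2)$. Hence \eqref{theta} and \eqref{source} give, up to an
error $O(\ee^2\lambda\cV^{1/2})$ in $L^2$,
\[
\D_j\vartheta(1)=\frac{1-e^{-2}}8\,\ee^2\zeta^2(\lambda^2x)\cos\bigl(\tfrac75\lambda x_2\bigr).
\]
The right-hand side is supported in one cube of side $4^{-j}$, and its $L^2$ norm is comparable to
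$\ee^2\lambda^{-d}$. Therefore
\[
\|V(1)\|_{X_{p,q}}\gtrsim\lambda^{d/2-1}\ee^2\lambda^{-d}=\ee^2\lambda^{-(d+2)/2},
\]
while the right-hand side of \eqref{data} is $C_k\ee\lambda^{-2d/q}$. If $q>q_d$, we may take
$\ee=\lambda^\beta$ with $2d/q<\beta<(d+2)/4$. This proves (1).

\subsection{Focusing}
Let $T=\lambda^{-2}$, and let $\Gamma_t$ be the kernel of $e^{t\Delta}\cos(t|D|)$. It is a diffusion
wave of the kind studied by Hoff and Zumbrun \cite{HZ}, and we place the source on its front. By
Plancherel's formula,
\begin{equation}\label{GL2}
\|\Gamma_t\|_{L^2}+\sqrt t\,\|\n\Gamma_t\|_{L^2}\lesssim t^{-d/4}.
\end{equation}
In terms of the Bessel function $J_{d/2-1}$,
\[
\Gamma_t(x)=(2\pi)^{-d/2}|x|^{1-d/2}\int_0^\infty e^{-t\rho^2}\cos(t\rho)J_{d/2-1}(|x|\rho)\rho^{d/2}\,d\rho.
\]
The function $\sqrt z\,J_{d/2-1}(z)$ is bounded, and it equals
$\sqrt{2/\pi}\cos(z-\frac{d-1}4\pi)+o(1)$ as $z\to\infty$. Fix $s$, let $|x|=T+y\sqrt T$, and
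substitute $\rho=\tau/\sqrt T$. By dominated convergence and the Riemann--Lebesgue lemma,
\[
T^{(3d-1)/4}\,\Gamma_{T-s}(x)\longrightarrow
g(y)=c_d\int_0^\infty e^{-\tau^2}\tau^{(d-1)/2}\cos\Bigl(y\tau-\frac{d-1}4\pi\Bigr)d\tau
\]
as $T\to\infty$, with $c_d>0$. The convergence is bounded for $y$ in compact sets. The function $g$
is the Fourier transform of a nonzero integrable function. So there is a real
$\zeta\in C_c^\infty(\R)$ with $\int g\zeta^2\ne0$.

We take $\psi(x)=\zeta((|x|-T)/\sqrt T)$. It satisfies \eqref{psi} with $\cV=T^{d-1/2}$, and for each
fixed $s$,
\[
T^{-(d-1)/4}\int\Gamma_{T-s}\psi^2\,dx\longrightarrow|\mathbb S^{d-1}|\int g\zeta^2\,dy.
\]
By \eqref{GL2}, the left-hand side is bounded uniformly for $s\le T/2$.

We now evaluate \eqref{theta} at $t=T$ and $x=0$. The spectrum of $|\n v(s)|^2$ is bounded, and its
$L^2$ norm is $O(\ee^2e^{-s}\cV^{1/2})$. So the times $s\ge T/2$ contribute
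$O(\ee^2e^{-T/2}\cV^{1/2})$. For $s\le T/2$, by \eqref{GL2} and \eqref{source}, $E_1$ and $E_2$
contribute $O(\ee^2\lambda T^{(d-1)/4})$. By dominated convergence in $s$,
\[
\ee^{-2}T^{-(d-1)/4}\,\vartheta(T,0)\longrightarrow\tfrac14|\mathbb S^{d-1}|\int g\zeta^2\,dy\ne0.
\]
The right-hand side of \eqref{data} is now $C_k\ee T^{(2d-1)/(2q)}$. Take $\ee=T^{-\beta}$ with
$\beta>(2d-1)/(2q)$. In case (2) we may also require $\beta<(d+1)/8$, and then
$\sqrt T|\vartheta(T,0)|\to\infty$. In case (3) we may require $\beta<(d-1)/8$, and then
$|\vartheta(T,0)|\to\infty$.\qed

\section{Application to the MHD system}\label{s5}

Consider the compressible MHD equations in $\R^3$ for the density $\rho$, the velocity $u$, the
temperature $\theta$ and the magnetic field $B$. We make Assumption G of \cite[Section 5]{AD}: the
pressure has a positive derivative in $\rho$, the specific heat is positive, the viscosity is
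elliptic, and the thermal and electrical conductivities are positive. All these quantities are smooth
functions of $(\rho,\theta)$.

It is shown there that the system takes the form \eqref{sys}, with $U^1=\rho$, and that it satisfies
Assumption D and Condition (SK). Since $n_1=1$, Assumption T holds too.

\begin{thm}
Let $2\le p,r\le24/5$, $\bar\rho,\bar\theta>0$ and $\bar B\in\R^3$. Assume that $\dive B_0=0$, and
that $V_0^1=\rho_0-\bar\rho$ and $V_0^2=(u_0,\theta_0-\bar\theta,B_0-\bar B)$ satisfy
\[
\|V_0\|^l_{\dot B^{6/r-5/2}_{r,\infty}}+\|V_0^1\|^h_{\dot B^{3/p+1}_{p,1}}
+\|V_0^2\|^h_{\dot B^{3/p}_{p,1}}\ll1.
\]
Then the MHD system has a unique global solution in the class \eqref{class}. It satisfies
\eqref{bound} and $\dive B=0$.
\end{thm}

\begin{proof}
Apply Corollary \ref{cor}. The function $w=\dive B$ solves $\pt w+\dive(uw)=\dive(\eta\n w)$, where
the magnetic diffusivity $\eta$ is close to a positive constant in $L^\infty(\cB^{3/p})$. On a unit
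interval at whose start $w$ vanishes, the heat estimate and Lemma \ref{B5} give
$\|w\|_{L^1(\cB^{3/p+1})}\le C\ee_0\|w\|_{L^1(\cB^{3/p+1})}$. Hence $w=0$.
\end{proof}

The choice $B\equiv0$ gives the same result for the Navier--Stokes--Fourier system, and Corollary
\ref{cor} also applies to barotropic flows. For $r>2$, our low frequency index $6/r-5/2$ is larger,
hence less restrictive, than the index $7/r-3$ of \cite{GSY}. On the other hand, \cite{GSY} needs one
derivative less at high frequencies and allows $p<6$. Neither result contains the other.

\appendix
\section{The compensating matrix}\label{aA}

The following lemma is due to Shizuta and Kawashima \cite{SK}.

\begin{lem}\label{A1}
Let $a(\omega)$ and $L(\omega)\ge0$ be Hermitian matrices depending continuously on
$\omega\in\mathbb S^{d-1}$. Assume that no eigenvector of $a(\omega)$ lies in $\ker L(\omega)$. Then
there are $c_2>0$ and a bounded measurable Hermitian $K(\omega)$ such that $i[K,a]+L\ge c_2I$.
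\end{lem}

\begin{proof}
Fix $\omega$, let $\Pi_\lambda$ be the spectral projections of $a(\omega)$, and set
\[
K=\sum_{\lambda\ne\lambda'}\frac i{\lambda'-\lambda}\,\Pi_\lambda L\Pi_{\lambda'}.
\]
Then $K$ is Hermitian, and $i[K,a]+L=\sum_\lambda\Pi_\lambda L\Pi_\lambda$ is positive definite. The
same $K$ works in a neighborhood of $\omega$, and finitely many such neighborhoods cover the sphere.
\end{proof}

To prove \eqref{sk}, take for $L$ the projection $\Pi$ onto the last $n_2$ components. If
$v'=-P(\xi)v$, then $\mathcal H=|v|^2+\eta|\xi|\langle K(\xi/|\xi|)v,v\rangle$ satisfies
\[
\mathcal H'\le-2c|\xi|^2|\Pi v|^2-\eta|\xi|^2\bigl(c_2|v|^2-|\Pi v|^2\bigr)+C\eta|\xi|^3|v||\Pi v|.
\]
For $\xi$ in a bounded set and $\eta$ small, we get $\mathcal H\simeq|v|^2$ and
$\mathcal H'\le-c'|\xi|^2\mathcal H$.

\section{Properties of the function spaces}\label{aB}

\begin{lem}\label{B1}
Let $R'\le R$ be powers of $2$, and let all exponents lie in $[1,\infty]$.
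\begin{itemize}
\item[(a)] $\|k*u\|_{p,q,R}\le2^d\|k\|_{L^1}\|u\|_{p,q,R}$.
\item[(b)] If $p\le q$, then $\|u\|_{p,q,R'}\le\|u\|_{p,q,R}\le(R/R')^{d/p-d/q}\|u\|_{p,q,R'}$.
\item[(c)] Let $k$ be a Schwartz function and $k_\lambda=\lambda^dk(\lambda\,\cdot)$. If
$\lambda R\ge1$ and $p_1\le p_2$, then
$\|k_\lambda*u\|_{p_2,q,R}\lesssim\lambda^{d/p_1-d/p_2}\|u\|_{p_1,q,R}$.
\end{itemize}
\end{lem}

\begin{proof}
A translated cube meets at most $2^d$ cubes of the grid, and (a) follows from Minkowski's inequality.
Item (b) compares the $\ell^p$ and $\ell^q$ norms over the $(R/R')^d$ subcubes of a cube. For (c), let
$1-1/r=1/p_1-1/p_2$. Then
\[
\|k_\lambda*(1_{Q'}u)\|_{L^{p_2}(Q)}\le\|k_\lambda\|_{L^r(Q-Q')}\|u\|_{L^{p_1}(Q')},\qquad
\sum_Q\|k_\lambda\|_{L^r(Q-Q')}\lesssim\lambda^{d-d/r}.
\]
We conclude with Young's inequality on $\Z^d$.
\end{proof}

The value of $q_d$ enters only through the next lemma. For $k\le j$, set
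\[
\gamma_{k,j}=\begin{cases}
2^{k-j}\max(2^{k-j},2^j)^{d/2}&\text{if }j\le0,\\
2^{k}\,2^{-2jd/p}&\text{if }k\le0<j,\\
2^{2(k-j)d/p}&\text{if }k>0.
\end{cases}
\]
We also set $\gamma_{k,j}=1$ for $j<k\le j+3$, and $\gamma_{k,j}=0$ for $k>j+3$. Note that
$\gamma_{k,j}\simeq1$ when $|k-j|\le3$.

\begin{lem}\label{B2}
Let $q=q_d$ and $2\le p<\infty$.
\begin{itemize}
\item[(a)] If $u$ has its spectrum in $\{|\xi|\le8\cdot2^i\}$, then $\|u\|_{L^\infty}\lesssim[u]_i$,
and $[u]_k\lesssim2^{(k-i)d/2}[u]_i$ for $k\ge i-3$.
\item[(b)] If $k\le j$, then $[\D_k(uv)]_k\lesssim\gamma_{k,j}[u]_j[v]_j$.
\item[(c)] The maps $r\mapsto(\sum_j\gamma_{k,j}r_j)_k$ and
$r\mapsto(\sum_{i\le k+3}2^{i-k}r_i)_k$ are bounded on $\fn$. Moreover
$\sum_{i\le j}r_i\lesssim\mu_j\|r\|_\fn$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The first bound is Lemma \ref{B1}(c) with $p_2=\infty$. The second follows from Lemma
\ref{B1}(b) if $i,k\le0$, and it is obvious if $i,k>0$. In the other cases we also use
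$\|u\|_{2,q,1}\simeq\|u\|_{p,q,1}$, which holds for functions with spectrum in a fixed ball.

(b) If $k>0$, Lemma \ref{B1}(c) and H\"older's inequality give
\[
\|\D_k(uv)\|_{p,q,1}\lesssim2^{kd/p}\|uv\|_{p/2,q,1}\le2^{kd/p}\|u\|_{p,q,1}\|v\|_{p,q,1},
\]
which is the claim. Now let $k\le0$. Put $R_j=\mu_j^{-2}$ and $R=\max(R_j,2^{-k})$, so that
$R_j\le R\le R_k$. For $q=q_d$ we have
\[
\frac q2\ge2,\qquad\frac d2-\frac{2d}q=\frac{d-2}4,\qquad d-\frac{2d}q=\frac{3d-2}4.
\]
We use $\ell^{q/2}\subset\ell^q$, and then items (b), (c) and (b) of Lemma \ref{B1}:
\begin{align*}
\|\D_k(uv)\|_{2,q,R_k}&\le(R_k/R)^{(d-2)/4}\,\|\D_k(uv)\|_{2,q/2,R}\\
&\lesssim(R_k/R)^{(d-2)/4}\,2^{kd/2}\,\|uv\|_{1,q/2,R}\\
&\le(R_k/R_j)^{(d-2)/4}\,2^{kd/2}\,(R/R_j)^{d/2}\,\|u\|_{2,q,R_j}\|v\|_{2,q,R_j}.
\end{align*}
Multiply by $2^{kd/2}$. If $j\le0$, the resulting factor in front of $[u]_j[v]_j$ is
\[
2^{(k-j)d}\,2^{(j-k)(d-2)/2}\max(1,2^{2j-k})^{d/2}=\gamma_{k,j}.
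\]
If $j>0$, we get $2^k\|u\|_{2,q,1}\|v\|_{2,q,1}\le\gamma_{k,j}[u]_j[v]_j$.

(c) For $k\le0$,
\[
2^{-k}\sum_{j\ge k}\gamma_{k,j}r_j\le\sum_{j=k}^0\bigl(2^{(k-j)d/2}+2^{jd/2}\bigr)2^{-j}r_j
+\sum_{j>0}r_j\lesssim\|r\|_\fn.
\]
All the other bounds are sums of geometric series.
\end{proof}

\begin{lem}\label{B3}
Let $q=q_d$, and let $u,v,F\in C([0,T];H^\infty)$. Then
\[
\|u\n v\|_\cN+\|\n u\otimes\n v\|_\cN\lesssim\|u\|_\cE\|v\|_\cE,\qquad
\|uF\|_\cN\lesssim\|u\|_\cE\|F\|_\cN.
\]
If $\Phi$ is smooth near $0$, $\Phi(0)=0$ and $\|u\|_\cE$ is small enough, then
$\|\Phi(u)\|_\cE\lesssim\|u\|_\cE$.
\end{lem}

\begin{proof}
\emph{Products.} Write $fg=\sum_j\dot S_{j+1}f\,g_j+\sum_jf_j\,\dot S_jg$. The term
$\dot S_{j-2}f\,g_j$ contributes only to the blocks with $|k-j|\le2$, and we bound $\dot S_{j-2}f$ in
$L^\infty$. The terms $f_ig_j$ with $j-2\le i\le j$ contribute only to $k\le j+3$. We treat them in
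the same way if $k>j$, and by Lemma \ref{B2}(b) if $k\le j$. The second sum is similar. Thus, at each
time,
\begin{equation}\label{bony}
[\D_k(fg)]_k\lesssim\sum_j\gamma_{k,j}\Bigl([g_j]_j\sum_{i\le j}[f_i]_i+[f_j]_j\sum_{i\le j}[g_i]_i\Bigr).
\end{equation}
When $\gamma_{k,j}\ne0$, we have $1+\mu_k^2t\lesssim1+\mu_j^2t$. By H\"older's inequality in time and
Lemma \ref{B2}(c), for any two pairs $(\rho,\rho')$ and $(\tau,\tau')$ of conjugate exponents,
\[
\|fg\|_\cN\lesssim\bigl\|(\mu_j[g]_{j,\rho'})\bigr\|_\fn\bigl\|([f]_{j,\rho})\bigr\|_\fn
+\bigl\|(\mu_j[f]_{j,\tau'})\bigr\|_\fn\bigl\|([g]_{j,\tau})\bigr\|_\fn.
\]
Recall that $\mu_j\le1$ and $\mu_j\le2^j$. The three product estimates follow by taking
$(\rho,\tau)=(\infty,2)$ for $(f,g)=(u,\n v)$, $(\rho,\tau)=(2,2)$ for $(\n u,\n v)$, and
$(\rho,\tau)=(\infty,1)$ for $(u,F)$.

\emph{Composition.} We apply Meyer's linearization (see \cite[Chapter 2]{BCD}) twice. First,
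\[
\Phi(u)=\sum_im_iu_i,\qquad m_i=\int_0^1\Phi'(\dot S_iu+\tau u_i)\,d\tau,\qquad
\|\n^Nm_i\|_{L^\infty}\le C_N2^{iN}.
\]
If $k\ge i-3$, we take $N\ge d/2+5$ and use Lemmas \ref{B1}(a) and \ref{B2}(a):
\begin{equation}\label{meyer}
[\D_k(m_iu_i)]_k\lesssim2^{-kN}[\n^N(m_iu_i)]_k\lesssim2^{(i-k)N}[u_i]_k\lesssim2^{5(i-k)}[u_i]_i.
\end{equation}
If $k<i-3$, then $\D_k(m_iu_i)=\D_k(\widetilde m_iu_i)$ with
$\widetilde m_i=\sum_{|l-i|\le2}\D_lm_i$. Now $\dot S_iu+\tau u_i$ is the sum of the $u_l$, $l<i$, and
of $\tau u_i$. We expand $\Phi'(\dot S_iu+\tau u_i)-\Phi'(0)$ by the same telescoping along this sum,
and apply \eqref{meyer} to each term. This gives
\[
[\widetilde m_i]_i\lesssim\sum_{l\le i}[u_l]_l\lesssim1.
\]
By Lemma \ref{B2}(b), we conclude that
\[
[\D_k\Phi(u)]_k\lesssim\sum_{i\le k+3}2^{5(i-k)}[u_i]_i+\sum_{i>k+3}\gamma_{k,i}[u_i]_i.
\]
The weights in the definition of $\cE$ are $1+\mu_k^2t$ multiplied by $1$, $2^k$ or $2^k\mu_k$. They
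are nondecreasing in $k$, and they grow by a factor at most $2^4$ from $k$ to $k+1$. The result
therefore follows from Lemma \ref{B2}(c).
\end{proof}

\begin{lem}\label{B4}
Let $\|\cdot\|=\|\cdot\|_{p,q,1}$ with any $q$, and let $j>4$. Then
\[
\bigl\|[G,\D_j]\n u\bigr\|\lesssim\|\n G\|_{L^\infty}\sum_{|i-j|\le2}\|u_i\|
+\sum_{i\ge j-4}\|G_i\|\min\bigl(\|\n u\|_{L^\infty},2^i\|u\|_{L^\infty}\bigr).
\]
\end{lem}

\begin{proof}
Write $G=\dot S_{j-4}G+\sum_{i\ge j-4}G_i$. In the commutator with $\dot S_{j-4}G$, we may replace $u$
by $\sum_{|i-j|\le2}u_i$. The kernel of this commutator is dominated by a convolution kernel with
$L^1$ norm $O(2^{-j}\|\n G\|_{L^\infty})$, which gives the first term. In the commutator with $G_i$, we
may replace $u$ by $\dot S_{i+7}u$. Its two terms are then bounded by
$C\|G_i\|\,\|\n\dot S_{i+7}u\|_{L^\infty}$.
\end{proof}

\begin{lem}\label{B5}
Let $2\le p<2d$ and $\sigma=d/p$. Then $\cB^\sigma\subset L^\infty$, and
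\[
\|fg\|_{\cB^s}\lesssim\|f\|_{\cB^\sigma}\|g\|_{\cB^s}\qquad\text{for }s=\sigma-1\text{ and }s=\sigma.
\]
If $\Phi(0)=0$, $s>0$ and $\|u\|_{L^\infty}$ is small, then
$\|\Phi(u)\|_{\cB^s}\lesssim\|u\|_{\cB^s}$.
\end{lem}

\begin{proof}
Count $\dot S_1u$ as the block of index $0$, and put $[u]_j=2^{j\sigma}\|u\|_{p,\infty,1}$ for $j\ge0$.
The embedding is Lemma \ref{B1}(c). The proof of \eqref{bony} applies, with
$\gamma_{k,j}=2^{2(k-j)\sigma}$ for $0\le k\le j$. Summing over $k$ gives the case $s=\sigma$. For
$s=\sigma-1$, multiply by $2^{-k}$ before summing, and use $2\sigma>1$ and
$\sum_{i\le j}[g_i]_i\le2^j\|g\|_{\cB^{\sigma-1}}$. Finally, Meyer's linearization gives, for every $N$,
\[
\|(\Phi(u))_k\|_{p,\infty,1}\le C_N\sum_{i\ge0}\min\bigl(1,2^{(i-k)N}\bigr)\|u_i\|_{p,\infty,1},
\]
and it suffices to take $N>s$.
\end{proof}

\end{document}
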